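\documentclass[10pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Conformal dimensions of quasiself-similar spaces]{A direct proof that the conformal dimensions of a quasiself-similar space agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eriksson-Bique showed that the conformal Hausdorff, conformal Assouad and Ahlfors regular conformal dimensions agree for compact quasiself-similar spaces that are connected and locally connected. We give a short proof which uses no notion of modulus, and which therefore does not depend on Carrasco Piaggio's characterization of the conformal dimension. Starting from one finite cover of a quasisymmetric image of the space, a single recursive formula produces a weight on balls, and this weight gives a metric of small Assouad dimension. Local connectedness is not needed, and the first two dimensions agree without any connectivity assumption.
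\end{abstract}

\tableofcontents

\section{Introduction}

This paper compares three ways of measuring how far a quasisymmetric map can lower the dimension of a metric space. We begin with the definitions.

\begin{definition}
Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $f\colon X\to Y$ between metric spaces is \emph{$\eta$-quasisymmetric} if
\[
d(f(x),f(y))\le \eta\left(\frac{d(x,y)}{d(x,z)}\right)d(f(x),f(z))
\qquad\text{whenever } x\ne z.
\]
If such a map is onto, it is called a \emph{quasisymmetry}, and we write $X\sim Y$.
\end{definition}

The Hausdorff content $\cH^p_\infty(Y)$ is the infimum of $\sum_i\diam(U_i)^p$ over countable covers $\{U_i\}$ of $Y$, and $\dim_H(Y)=\inf\{p>0:\cH^p_\infty(Y)=0\}$. The Assouad dimension $\dim_A(Y)$ is the infimum of those $p>0$ for which there is a $C$ such that, for all $0<r<R$, every ball of radius $R$ is covered by at most $C(R/r)^p$ balls of radius $r$. The space is Ahlfors $Q$-regular if it carries a Radon measure which gives each ball of radius $r<\diam(Y)$ mass comparable to $r^Q$. Set
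\begin{align*}
\dim_{CH}(X)&=\inf\{\dim_H(Y):X\sim Y\},\\
\dim_{CA}(X)&=\inf\{\dim_A(Y):X\sim Y\},\\
\dim_{CAR}(X)&=\inf\{Q:X\sim Y\text{ for some Ahlfors $Q$-regular }Y\}.
\end{align*}
These invariants go back to \cite{Pan}, \cite{KL} and \cite{BP}, respectively, and they satisfy
\begin{equation}\label{eq:trivial}
\dim_{CH}(X)\le\dim_{CA}(X)\le\dim_{CAR}(X).
\end{equation}
The first inequality can be strict, even for a continuum \cite[Example 1.5]{EB}. Answering a question of Murugan \cite{Mur}, Eriksson-Bique \cite[Theorem 1.6]{EB} proved that all three numbers agree if $X$ is compact, connected, locally connected and quasiself-similar (Definition \ref{def:qss}). The standard Sierpi\'nski carpet is such a space. We give a simpler proof of his theorem, under weaker hypotheses.

\begin{theorem}\label{thm:main}
If $X$ is a compact quasiself-similar metric space, then $\dim_{CH}(X)=\dim_{CA}(X)$. If $X$ is also connected, or merely uniformly perfect, then
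\[
\dim_{CH}(X)=\dim_{CA}(X)=\dim_{CAR}(X).
\]
\end{theorem}

As in \cite{EB}, the last equality is a standard fact, and the task is to prove $\dim_{CA}(X)\le\dim_{CH}(X)$. This will follow at once from the next statement.

\begin{theorem}\label{thm:metric}
Let $p>0$, and let $X$ and $Y$ be compact metric spaces with $\cH^p_\infty(Y)=0$. Suppose that, for some $\eta$, every ball $B$ of $X$ admits an $\eta$-quasisymmetric embedding $f_B\colon B\to Y$ with $\diam f_B(B)\ge1$. Then there is a metric $\theta$ on $X$ such that the identity $(X,d)\to(X,\theta)$ is a quasisymmetry and $\dim_A(X,\theta)\le p$.
\end{theorem}

The proof in \cite{EB} rests on a theorem of Carrasco Piaggio \cite[Theorem 1.3]{Car}, which identifies $\dim_{CAR}$ with a critical exponent for combinatorial modulus. That modulus is computed with balls of one size, whereas Hausdorff dimension supplies covers by balls of many sizes. To pass between the two, \cite{EB} introduces a new modulus, compares it with the earlier ones, and runs an algorithm which first reduces the weights and then equalizes the radii. Carrasco Piaggio's theorem itself has a long proof; see \cite{ESS,Kig} for expositions, \cite{Mur} for a version for $\dim_{CA}$, and \cite{Nek} for a simpler argument in the case of limit spaces of contracting groups. We use none of this. The only results that we quote are the two textbook facts in Subsection \ref{subsec:known}. The second theorem of \cite{EB}, on combinatorially Loewner spaces, is a separate result and is not discussed here.

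Our argument runs as follows. Fix one finite cover of $Y$ which has a small $p$-sum of diameters. Pulling it back by $f_B$ gives smaller balls $B_i$ inside $B$, which we call its children, together with numbers $t_i$. The sum $\sum_i t_i^p$ is small, but the $t_i$ add up to at least one along any string of children that leads away from the middle of $B$. The children have very different sizes, and we leave them that way.

We then take the least weight $w$ on balls, subject to a normalization, that obeys two rules. A child $B_i$ weighs at least a fixed multiple of $t_iw(B)$, and passing to a smaller ball reduces the weight by at most a fixed power of the ratio of the radii. Up to a small power of the radius, $w(B)$ plays the role of the new radius of $B$. The rules prevent shortcuts, so they yield a metric. Since $w$ is no larger than the rules require, the smallness of $\sum_i t_i^p$ gives a packing estimate at every location and scale. This one estimate bounds the Assouad dimension, and it also shows that neighboring balls have comparable weights. The latter property is arranged in \cite{Car} by a separate correction at every scale.

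Several of the ingredients are borrowed. Pulling back a fixed cover is the idea of \cite[Lemma 5.2]{EB}, and maxima of products of weights appear in the push-down step of that paper. For the dimensions of a fixed metric, the iteration of a finite cover goes back to McLaughlin \cite{McL} and Falconer \cite{Fal}. Defining a metric by chains of weighted balls follows David and Semmes \cite{DS}, Keith and Laakso \cite{KL} and Carrasco Piaggio \cite{Car}. Our weight is a majorant in the spirit of Rubio de Francia \cite{RdF}, and the induction on the length of a chain is in the style of Frink \cite{Fri}. What we add is the recursion \eqref{eq:w}, and the observation that it turns covers of unequal sizes directly into a metric.

\subsection{Outline}
Section \ref{sec:notation} fixes notation and records basic facts. In Section \ref{sec:weights} we construct the children and the weight. In Section \ref{sec:metric} we obtain the metric, and then prove Theorems \ref{thm:metric} and \ref{thm:main}.

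\section{Notation and basic properties}\label{sec:notation}

\subsection{Basic terminology}
All spaces are assumed to have at least two points, since there is nothing to prove for a single point. Balls are open, and each ball $B=B(x_B,r_B)$ comes with a specified center and radius. We put $\lambda B=B(x_B,\lambda r_B)$ and write
\[
A\preceq B\qquad\text{if}\qquad d(x_A,x_B)+r_A\le r_B.
\]
This relation is transitive, and it implies both $A\subset B$ and $r_A\le r_B$. We call $B$ \emph{thick} if $\diam(B)\ge r_B/4$.

A set is $r$-separated if its distinct points are at distance at least $r$. A space is \emph{doubling} if the $r_B/2$-separated subsets of its balls $B$ have uniformly bounded cardinality. It is \emph{uniformly perfect} if there is a $\lambda\in(0,1)$ such that $B\setminus\lambda B\neq\emptyset$ for every ball $B$ other than the whole space. Connected spaces are uniformly perfect.

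\subsection{Two standard results}\label{subsec:known}

\begin{lemma}[{\cite{TV}, \cite[Proposition 10.8]{Hei}}]\label{lem:diam}
If $f$ is $\eta$-quasisymmetric and $E\subset F$ are bounded subsets of its domain with $\diam(E)>0$, then
\[
\frac{1}{2\eta\bigl(\diam(F)/\diam(E)\bigr)}\le\frac{\diam f(E)}{\diam f(F)}\le\eta\left(\frac{2\diam(E)}{\diam(F)}\right).
\]
\end{lemma}

\begin{lemma}[{\cite[Proposition 2.2.6]{MT}}]\label{lem:AR}
If $X$ is compact, doubling and uniformly perfect, then $\dim_{CA}(X)=\dim_{CAR}(X)$.
\end{lemma}

\subsection{Quasiself-similarity}
We use the definition from \cite{EB}, where it is attributed to Carrasco Piaggio.

\begin{definition}\label{def:qss}
A compact metric space $X$ is \emph{quasiself-similar} if there are $\eta$ and $\delta>0$ such that every ball $B$ admits an $\eta$-quasisymmetry $\phi_B$ onto an open subset of $X$ of diameter at least $\delta\diam(X)$.
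\end{definition}

From now until the end of Subsection \ref{subsec:assouad}, we fix $X$, $Y$, $p$, $\eta$ and the maps $f_B$ as in Theorem \ref{thm:metric}. Lemma \ref{lem:diam}, applied with $F=B$, shows that
\begin{equation}\label{eq:large}
E\subset B\ \text{ and }\ \diam(E)\ge \frac{r_B}{\lambda}\qquad\Longrightarrow\qquad \diam f_B(E)\ge\frac1{2\eta(2\lambda)}.
\end{equation}
In particular, $f_B$ maps an $r_B/2$-separated subset of $B$ to a $(2\eta(4))^{-1}$-separated subset of the compact space $Y$. Hence $X$ is doubling.

\subsection{Net balls}
For each $k\in\Z$ choose a maximal $2^{-k-2}$-separated set $N_k\subset X$; it is finite. Let $\cN$ be the collection of all balls $B(x,2^{-k})$ with $k\in\Z$ and $x\in N_k$. For an arbitrary ball $B$, let
\[
\cN(B)=\{A\in\cN: A\cap B\ne\emptyset,\ r_A\le 8r_B\}.
\]

\begin{lemma}\label{lem:nets}
There are $\alpha,C_0>0$ such that the following hold for every ball $B$.
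\begin{enumerate}
\item[(a)] Some $A\in\cN$ satisfies $A\preceq B$, $x_B\in\frac14A$ and $r_A>r_B/4$.
\item[(b)] $\sum_{A\in\cN(B)}(r_A/r_B)^{\alpha p}\le C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $k$ with $r_B/4<2^{-k}\le r_B/2$, take $x\in N_k$ with $d(x,x_B)<2^{-k-2}$, and let $A=B(x,2^{-k})$.

For (b), note that the centers of the balls in $\cN(B)$ lie in $9B$. Iterating the doubling condition gives constants $C,\nu>0$ such that $9B$ contains at most $C(2^kr_B)^\nu$ points of $N_k$ whenever $2^{-k}\le8r_B$. With $\alpha=(\nu+1)/p$, the sum in (b) is at most $C\sum_{2^{-k}\le 8r_B}2^{-k}/r_B\le16C$.
\end{proof}

\section{Covers and weights}\label{sec:weights}

\subsection{Pulling back a cover}
The next lemma is the only place where we use $\cH^p_\infty(Y)=0$.

\begin{lemma}\label{lem:children}
For every $\epsilon>0$ there are $\beta\in(0,1/24]$ and finitely many numbers $t_i>0$, $i\in I$, with $\sum_{i\in I}t_i^p\le\epsilon$ and with the following property. To each thick ball $B$, of radius $r$, one can attach a set $I(B)\subset I$ and balls $B_i=B(x_i,3s_i)$, $i\in I(B)$, such that:
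\begin{enumerate}
\item[(a)] $x_i\in\frac12B$ and $\beta r\le s_i\le r/24$; in particular $B_i\subset B$ and $r_{B_i}\le r/8$;
\item[(b)] every $a\in\frac12B$ satisfies $d(a,x_i)\le s_i$ for some $i\in I(B)$;
\item[(c)] if $a_0\in\frac14B$, $a_L\notin\frac12B$, and $a_{l-1},a_l\in B_{i(l)}$ for $l=1,\dots,L$, then $\sum_{l=1}^L t_{i(l)}\ge1$.
\end{enumerate}
\end{lemma}

We call the balls $B_i$ the \emph{children} of $B$. Their centers and radii depend on $B$, but $\beta$ and the numbers $t_i$ do not.

\begin{proof}
Since $Y$ is compact and $\cH^p_\infty(Y)=0$, we can cover $Y$ by finitely many balls $U_i$, $i\in I$, of radii $u_i/2>0$, with $\sum_i u_i^p$ as small as we like. Put $t_i=4\eta(6)\eta(8)u_i$, and choose the cover so that $\sum_i t_i^p\le\epsilon$ and $u_i<(2\eta(48))^{-1}$ for all $i$. Then choose $\beta\in(0,1/24]$ with
\[
\eta(48\beta)\diam(Y)\le2\eta(6)\min_{i\in I}u_i .
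\]

Given $B$, write $f=f_B$ and $E_i=f^{-1}(U_i)\cap\frac12B$. Let $I(B)$ consist of those $i$ for which $E_i\neq\emptyset$. For such $i$, pick $x_i\in E_i$ and set
\[
s_i=\max\{\diam(E_i),\beta r\}.
\]
The sets $E_i$ cover $\frac12B$, which gives (b). Since $\diam f(E_i)\le u_i<(2\eta(48))^{-1}$, \eqref{eq:large} shows that $\diam(E_i)<r/24$, which gives (a).

We claim that $\diam f(B_i)\le2\eta(6)u_i$. If $s_i=\diam(E_i)$, then $\diam(B_i)\le6\diam(E_i)$, and the claim is the left inequality of Lemma \ref{lem:diam} for $E_i\subset B_i$. If $s_i=\beta r$, then $\diam(B_i)\le 6\beta r\le 24\beta\diam(B)$, because $B$ is thick. The right inequality for $B_i\subset B$ then gives $\diam f(B_i)\le\eta(48\beta)\diam(Y)$, and the claim follows from the choice of $\beta$.

In (c), all the points $a_l$ lie in $B$, and $d(a_0,a_L)\ge r/4$. By \eqref{eq:large} and the triangle inequality in $Y$,
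\[
\frac1{2\eta(8)}\le d(f(a_0),f(a_L))\le\sum_{l=1}^L\diam f(B_{i(l)})\le2\eta(6)\sum_{l=1}^Lu_{i(l)}.
\]
This says that $\sum_l t_{i(l)}\ge1$.
\end{proof}

\subsection{A weight on balls}
With $\alpha$ and $C_0$ from Lemma \ref{lem:nets}, set
\[
\Lambda=2\cdot12^\alpha,\qquad \epsilon=\frac1{2C_0\Lambda^p}.
\]
Apply Lemma \ref{lem:children} with this $\epsilon$, and fix $\beta$, the numbers $t_i$ and the children. Later constants may depend on these choices, but $\alpha$, $C_0$ and $\Lambda$ were fixed before them.

For every ball $A$ of $X$, define
\begin{equation}\label{eq:w}
w(A)=r_A^\alpha\,\max\Bigl(\{1\}\cup\Bigl\{\frac{\Lambda t_i\,w(B)}{r_{B_i}^\alpha}\ :\ B\in\cN\text{ thick},\ i\in I(B),\ A\preceq B_i\Bigr\}\Bigr).
\end{equation}
Any $B$ on the right satisfies $8r_A\le r_B\le4\diam(X)$. So the maximum is over a finite set, and \eqref{eq:w} defines $w(A)$ for $r_A>8^{-n}\diam(X)$ by induction on $n\geq 0$.

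\begin{proposition}\label{prop:weight}
There are constants $C_1,C_2$ such that the following hold.
\begin{enumerate}
\item[(W1)] If $A\preceq B$, then $w(B)\le(r_B/r_A)^\alpha w(A)$.
\item[(W2)] If $B\in\cN$ is thick and $i\in I(B)$, then $w(B_i)\ge\Lambda t_iw(B)$.
\item[(W3)] For every ball $P$, we have $\sum_{A\in\cN(P)}w(A)^p\le C_1w(P)^p$.
\item[(W4)] If $d(x_A,x_B)\le r_A$, then $w(A)\le C_2(1+r_A/r_B)^\alpha w(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
When a ball decreases in the order $\preceq$, the set in \eqref{eq:w} can only grow. This is (W1). Taking $A=B_i$ in \eqref{eq:w} gives (W2).

To prove (W3), let $A\in\cN(P)$ and put $M=\max\{1,\Lambda\beta^{-\alpha}\max_i t_i\}$. We claim that
\begin{equation}\label{eq:pointwise}
w(A)^p\le M^p\Bigl(\frac{r_A}{r_P}\Bigr)^{\alpha p}w(P)^p
+\Lambda^p\sum_{\substack{B\in\cN(P)\text{ thick}\\ i\in I(B),\ A\preceq B_i}}t_i^p\Bigl(\frac{r_A}{r_{B_i}}\Bigr)^{\alpha p}w(B)^p .
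\end{equation}
If $w(A)=r_A^\alpha$, this holds because $w(P)\ge r_P^\alpha$. Otherwise $w(A)=\Lambda t_i(r_A/r_{B_i})^\alpha w(B)$ for some pair $(B,i)$ as in \eqref{eq:w}. Since $A\subset B_i\subset B$, both $B_i$ and $B$ meet $P$. If $r_B\le8r_P$, then $B\in\cN(P)$, and $w(A)^p$ is one of the terms of the sum. If $r_B>8r_P$, then Lemma \ref{lem:children}(a) gives
\[
d(x_P,x_B)+r_P\le \Bigl(r_P+r_{B_i}+\frac{r_B}2\Bigr)+r_P\le r_B ,
\]
that is, $P\preceq B$. Now (W1) and $r_{B_i}\ge\beta r_B$ give $w(A)\le M(r_A/r_P)^\alpha w(P)$. This proves \eqref{eq:pointwise}.

For $\rho>0$, let $S_\rho$ be the sum of $w(A)^p$ over the finitely many $A\in\cN(P)$ with $r_A\ge\rho$. Add up \eqref{eq:pointwise} over these $A$. Every $B$ that appears on the right also has $r_B\ge\rho$, and $A\preceq B_i$ implies $A\in\cN(B_i)$. Applying Lemma \ref{lem:nets}(b) to $P$ and to each $B_i$, we get
\[
S_\rho\le C_0M^pw(P)^p+C_0\Lambda^p\Bigl(\sum_{i\in I}t_i^p\Bigr)S_\rho\le C_0M^pw(P)^p+\frac12S_\rho .
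\]
Absorbing the last term and letting $\rho\to0$ yields (W3), with $C_1=2C_0M^p$.

For (W4), let $P=B(x_B,2r_A+2r_B)$, so that $A\preceq P$ and $B\preceq P$. By Lemma \ref{lem:nets}(a) there is an $A'\in\cN$ with $A'\preceq A$ and $r_{A'}>r_A/4$, and clearly $A'\in\cN(P)$. Using (W1), (W3) and (W1) in turn,
\[
w(A)\le4^\alpha w(A')\le4^\alpha C_1^{1/p}w(P)\le8^\alpha C_1^{1/p}(1+r_A/r_B)^\alpha w(B).\qedhere
\]
\end{proof}

\section{The new metric}\label{sec:metric}

\subsection{Estimate for chains}
Let $\sigma>0$ be determined by $(\beta/4)^\sigma=1/2$. Put $q(y,y)=0$, and
\[
q(y,z)=d(y,z)^\sigma\,w\bigl(B(y,d(y,z))\bigr)\qquad\text{for }y\ne z.
\]
The function $\zeta(t)=C_2t^\sigma(1+t)^\alpha$ is a homeomorphism of $[0,\infty)$. By (W4),
\begin{equation}\label{eq:compare}
q(y,z)\le\zeta\left(\frac{d(y,z)}{d(y',z')}\right)q(y',z')
\qquad\text{whenever } d(y,y')\le d(y,z)\text{ and }y'\ne z'.
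\end{equation}
We now show that $q$ satisfies the triangle inequality along chains, with a constant that does not depend on the number of points.

\begin{proposition}\label{prop:chain}
Let $K=\zeta(4/\beta)$. For all $m\ge1$ and all $y_0,\dots,y_m\in X$,
\[
q(y_0,y_m)\le K\sum_{j=1}^m q(y_{j-1},y_j).
\]
\end{proposition}

\begin{proof}
We use induction on $m$, and may assume that $R=d(y_0,y_m)>0$. By Lemma \ref{lem:nets}(a) there is a $B\in\cN$, of radius $r>R/4$, with $B\preceq B(y_0,R)$ and $y_0\in\frac14B$. Note that $y_m\notin B$.

\smallskip
\emph{Case 1: $y_j\in B$ and $d(y_j,y_{j+1})\ge\beta r$ for some $j<m$.} Then $d(y_0,y_j)<R$, and \eqref{eq:compare} gives $q(y_0,y_m)\le Kq(y_j,y_{j+1})$. This case always occurs when $m=1$, which starts the induction.

\smallskip
\emph{Case 2: every step that starts in $B$ is shorter than $\beta r$.} The first point of the chain outside $\frac12B$ then lies in $B$, at distance at least $r/4$ from $y_0$. Thus $B$ is thick, and it has children $B_i=B(x_i,3s_i)$.

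We cut an initial part of the chain into pieces, by choosing indices $0=j_0<j_1<\cdots$ and writing $a_l=y_{j_l}$. Suppose that $a_{l-1}$ has been chosen and lies in $\frac12B$. By Lemma \ref{lem:children}(b) there is an $i=i(l)$ with $d(a_{l-1},x_i)\le s_i$, and so
\begin{equation}\label{eq:inside}
B(a_{l-1},2s_i)\preceq B_i\subset B .
\end{equation}
Since $y_m\notin B$, there is a first index $j_l>j_{l-1}$ with $d(a_{l-1},y_{j_l})\ge s_i$. The step arriving at $y_{j_l}$ starts in $B(a_{l-1},s_i)\subset B$, so it is shorter than $\beta r\le s_i$. Therefore
\begin{equation}\label{eq:piece}
s_i\le d(a_{l-1},a_l)<2s_i .
\end{equation}
In particular $a_{l-1},a_l\in B_i\subset B$, and hence $j_l<m$. As the indices increase, the process must stop at some $a_L\notin\frac12B$. By Lemma \ref{lem:children}(c), $\sum_{l=1}^L t_{i(l)}\ge1$.

Fix $l$, and let $i=i(l)$ and $A=B(a_{l-1},d(a_{l-1},a_l))$. By \eqref{eq:inside} and \eqref{eq:piece}, $A\preceq B_i$ and $r_A\ge r_{B_i}/3$. Using (W1), (W2) and (W1) in turn,
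\[
w(A)\ge3^{-\alpha}w(B_i)\ge3^{-\alpha}\Lambda t_i\,w(B)\ge12^{-\alpha}\Lambda t_i\,w(B(y_0,R))=2t_i\,w(B(y_0,R)).
\]
Also $r_A\ge\beta r\ge\beta R/4$, so $r_A^\sigma\ge R^\sigma/2$. Multiplying these bounds gives
\[
q(a_{l-1},a_l)\ge t_{i(l)}\,q(y_0,y_m).
\]
Each piece $y_{j_{l-1}},\dots,y_{j_l}$ has fewer than $m$ steps, so the induction hypothesis applies to it. We conclude that
\[
q(y_0,y_m)\le\sum_{l=1}^Lq(a_{l-1},a_l)\le K\sum_{j=1}^{m}q(y_{j-1},y_j).\qedhere
\]
\end{proof}

\subsection{Quasisymmetry and Assouad dimension}\label{subsec:assouad}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Define
\[
\theta(y,z)=\inf\sum_{j=1}^m\bigl(q(y_{j-1},y_j)+q(y_j,y_{j-1})\bigr),
\]
where the infimum is over all finite chains with $y_0=y$ and $y_m=z$. This function is symmetric and satisfies the triangle inequality. By \eqref{eq:compare} we have $q(z,y)\le\zeta(1)q(y,z)$, which together with Proposition \ref{prop:chain} gives
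\begin{equation}\label{eq:bilip}
K^{-1}q\le\theta\le(1+\zeta(1))\,q .
\end{equation}
Thus $\theta$ is a metric. By \eqref{eq:bilip} and the case $y'=y$ of \eqref{eq:compare}, the identity $(X,d)\to(X,\theta)$ satisfies the quasisymmetry inequality with the function $K(1+\zeta(1))\zeta$. In particular it is continuous, and so it is a homeomorphism, since $X$ is compact.

It remains to count separated sets. Let $Z\subset X$ be finite, with at least two points. Fix $z_0\in Z$, let $z_1\in Z$ be farthest from $z_0$ in the metric $d$, and put $R=d(z_0,z_1)$. For $z\in Z$, let $z'$ be a $d$-nearest point of $Z\setminus\{z\}$, and put $d_z=d(z,z')$. Then $d_z\le R$, and the balls $B(z,d_z/2)$ are pairwise disjoint. Lemma \ref{lem:nets}(a) gives balls $A_z\in\cN$ with
\[
z\in A_z,\qquad A_z\preceq B(z,d_z/2),\qquad r_{A_z}>d_z/8 .
\]
These balls are distinct, and they all belong to $\cN(B(z_0,2R))$. By (W1) we have $q(z,z')\le8^\alpha R^\sigma w(A_z)$. Hence, by (W3) and (W1),
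\[
\sum_{z\in Z}q(z,z')^p\le8^{\alpha p}C_1R^{\sigma p}\,w(B(z_0,2R))^p\le16^{\alpha p}C_1\,q(z_0,z_1)^p .
\]
In view of \eqref{eq:bilip}, if $Z$ is $\rho$-separated for $\theta$ and lies in a $\theta$-ball of radius $T>\rho$, then it has at most $C(T/\rho)^p$ points, for a constant $C\geq 1$ independent of $Z$, $T$ and $\rho$. The $\theta$-balls of radius $\rho$ centered at a maximal such set cover the given ball. Therefore $\dim_A(X,\theta)\le p$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:trivial} we may assume that $\dim_{CH}(X)<\infty$. Let $p>\dim_{CH}(X)$, and choose an $\eta'$-quasisymmetry $g\colon X\to Y$ with $\dim_H(Y)<p$. Then $Y$ is compact and $\cH^p_\infty(Y)=0$.

Let $\eta$, $\delta$ and $\phi_B$ be as in Definition \ref{def:qss}. The embeddings $f_B=g\circ\phi_B$ are $\eta'\circ\eta$-quasisymmetric, and Lemma \ref{lem:diam}, applied to $g$, gives
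\[
\diam f_B(B)\ge\frac{\diam(Y)}{2\eta'(1/\delta)} .
\]
After rescaling the metric of $Y$, the right side equals $1$. Theorem \ref{thm:metric} now gives $\dim_{CA}(X)\le p$. Letting $p$ decrease to $\dim_{CH}(X)$ and using \eqref{eq:trivial}, we obtain $\dim_{CH}(X)=\dim_{CA}(X)$.

Finally, $X$ is doubling, as we noted after \eqref{eq:large}. If it is also uniformly perfect, and in particular if it is connected, then $\dim_{CA}(X)=\dim_{CAR}(X)$ by Lemma \ref{lem:AR}.
\end{proof}

\end{document}
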